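\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\qp}[2]{(#1;q)_{#2}}
\newcommand{\PAW}{P^{\mathrm{AW}}}
\newcommand{\PZ}{P^{Z}}

\title[Askey--Wilson coefficients via contiguous relations]
{Askey--Wilson coefficients with ASEP parameters via contiguous relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains' conjecture predicts that the numerators of Koornwinder moments,
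written in the parameters of the asymmetric simple exclusion process,
have nonnegative integer coefficients. Cho, Kim, and Kim settled the
one-column case with a lattice path formula for the coefficients of the
rescaled Askey--Wilson polynomials. In this paper, we give a short proof
of their formula that uses only the definition of these polynomials. We
show that each vertex of their lattice carries an Askey--Wilson
polynomial, and that the two kinds of edge weights are the coefficients
of two contiguous relations.
\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) with open boundaries has
been a steady source of positivity questions about orthogonal
polynomials. Following work of Sasamoto \cite{Sasamoto}, its partition
function was expressed through Askey--Wilson moments by Uchiyama,
Sasamoto, and Wadati \cite{USW}. The staircase tableaux of Corteel and
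Williams \cite{CW2011} then showed that the numerators of these moments,
suitably rescaled, have nonnegative coefficients in the rates
\(\alpha,\beta,\gamma,\delta,q\) and the fugacity \(\xi\).

In their study of the two-species ASEP, Corteel and Williams
\cite{CW2018} placed these moments in a larger family, the
\emph{Koornwinder moments} \(M^Z_\lambda\), indexed by partitions. A
conjecture of Rains \cite[Conjecture~4.4]{CW2018} extends the positivity
to all \(\lambda\). It has been verified in these situations:
\begin{itemize}
\item for one-row partitions \((n-k,0^k)\), by Corteel, Mandelshtam,
  and Williams \cite{CMW};
\item for all partitions when \(\xi=1\) and \(q\in\{0,1\}\), by Cho et
  al.~\cite{CKKLLS};
\item for one-column partitions \((1^{n-k},0^k)\), by Cho, Kim, and Kim
  \cite{CKK}, after D.~Kim \cite{Kim} had treated the case
  \(\gamma=\delta=0\).
\end{itemize}
The last case concerns the normalized numerator
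\(\widetilde{\nu}^Z_{n,k}\) of the coefficient of \(x^k\) in the rescaled
Askey--Wilson polynomial \(\PZ_n(x)\). The main theorem of \cite{CKK} is
the identity
\[
  \widetilde{\nu}^Z_{n,k}=\sum_{i=k}^nT^Z_{n,i}\,G^Z_n(i,k),
\]
in which \(T^Z_{n,i}\) is an explicit product and \(G^Z_n(i,k)\) counts
weighted paths in a graph \(\mathcal G_n\).

In this paper, we give a simpler proof of this identity
(Theorem~\ref{thm:ASEP}), with no restriction on the parameters. The
idea is that the path sums are themselves Askey--Wilson polynomials.
Once the starting points are given suitable weights, the paths ending at
any vertex of \(\mathcal G_n\) add up to a multiple of a single
Askey--Wilson polynomial (Proposition~\ref{prop:vertices}). Removing the
last step of a path corresponds to one contiguous relation at odd
heights and to another at even heights. The relation for odd heights
also produces the factors \(T^Z_{n,i}\), as connection coefficients
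(Proposition~\ref{prop:connection}).

To our knowledge, the only earlier proof is the one in \cite{CKK}. It
expands the coefficients in elementary symmetric polynomials, inverts
the matrix of path sums, and evaluates a double sum. The inner sum
requires an auxiliary array with a five-term recurrence, together with a
recurrence linking \(\mathcal G_n\) to \(\mathcal G_{n+1}\). The outer
sum requires the \(q\)-Pfaff--Saalsch\"utz formula. Our argument needs
none of these steps, and it quotes no summation or transformation
formula.

\begin{remark}
  The formula, its notation, and its reformulation in
  Section~\ref{sec:reformulation} are due to Cho, Kim, and Kim. Like
  them, we start from the defining series written in a Newton basis
  (Lemma~\ref{lem:expansion}; see also \cite{CJKK}). Contiguous
  relations for balanced \({}_4\phi_3\) series are a classical tool
  \cite{AW,KM,Krattenthaler}, and we claim no novelty for the two that
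  we use. Proposition~\ref{prop:connection} is an expansion in the
  spirit of Ismail's \(q\)-Taylor theorem \cite{Ismail}, taken in the
  parameters instead of the variable. At \(x=0\) it becomes the
  convolution formula of Ismail and Wilson \cite{IW}, from which the
  case \(k=0\) is derived in \cite[Appendix~A]{CKK}. Our contribution is
  the identification of the path sums and the proof that results from
  it.
\end{remark}

Section~\ref{sec:prelim} fixes the notation and recalls the conjecture.
Section~\ref{sec:formula} states the formula and translates it into the
Askey--Wilson parameters. The proof occupies Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions that we need, with the conventions
of \cite{CKK}.

We write \(\qp{z}{r}=(1-z)(1-zq)\cdots(1-zq^{r-1})\) and abbreviate
\(\qp{z_1}{r}\cdots\qp{z_m}{r}\) to \(\qp{z_1,\dots,z_m}{r}\). We also
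put
\[
  [r]_q=\frac{1-q^r}{1-q},\qquad
  \qbinom{n}{j}=\frac{\qp{q}{n}}{\qp{q}{j}\qp{q}{n-j}}
  \quad(0\le j\le n).
\]
The letters \(x,\xi,a,b,c,d,q\) denote independent indeterminates.

\begin{definition}[{\cite[Section~14.1]{KLS}}]\label{def:AW}
  With \(x=(\zeta+\zeta^{-1})/2\), the \emph{monic Askey--Wilson
  polynomial} of degree \(n\) is
  \[
    \PAW_n(x;a,b,c,d|q)
    =\frac{\qp{ab,ac,ad}{n}}{(2a)^n\qp{abcdq^{n-1}}{n}}
    \sum_{j=0}^n
    \frac{\qp{q^{-n},abcdq^{n-1},a\zeta,a\zeta^{-1}}{j}}
         {\qp{q,ab,ac,ad}{j}}\,q^j .
  \]
\end{definition}

\begin{definition}\label{def:PZ}
  The \emph{ASEP parameters} \(\alpha,\beta,\gamma,\delta\) are
  determined by
  \begin{equation}\label{eq:parameters}
    (1+a)(1+c)=\frac{1-q}{\alpha},\quad
    (1+b)(1+d)=\frac{1-q}{\beta},\quad
    ac=-\frac{\gamma}{\alpha},\quad
    bd=-\frac{\delta}{\beta}.
  \end{equation}
  The \emph{rescaled Askey--Wilson polynomial} of degree \(n\) is
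  \[
    \PZ_n(x)=\left(\frac{2\sqrt\xi}{1-q}\right)^n
    \PAW_n\left(\frac{(1-q)x-1-\xi}{2\sqrt\xi};
      \frac{a}{\sqrt\xi},\,b\sqrt\xi,\,\frac{c}{\sqrt\xi},\,d\sqrt\xi
      \,\middle|\,q\right).
  \]
\end{definition}

By \eqref{eq:parameters}, each of \(a,b,c,d\) is a root of a quadratic
polynomial over \(\mathbb Q(\alpha,\beta,\gamma,\delta,q)\). Hence
\(\xi,\alpha,\beta,\gamma,\delta,q\) are algebraically independent, and
an identity may be checked in either set of parameters.

The expansions \(\PZ_n(x)=\sum_k\nu^Z_{n,k}x^k\) and
\(x^n=\sum_k\sigma^Z_{n,k}\PZ_k(x)\) define the \emph{coefficients}
\(\nu^Z_{n,k}\) and the \emph{mixed moments} \(\sigma^Z_{n,k}\). The
\emph{Koornwinder moment} of a partition
\(\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)\) is
\(M^Z_\lambda=\det(\sigma^Z_{\lambda_i+m-i,m-j})_{i,j=1}^m\). With the
denominator found in \cite[Proposition~6.4]{CKKLLS}, the conjecture
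takes the following form.

\begin{conjecture}[Rains]\label{conj:Rains}
  Every partition \(\lambda=(\lambda_1,\dots,\lambda_m)\) satisfies
  \[
    M^Z_\lambda\prod_{i=1}^m\prod_{j=1}^{\lambda_i}
    (\alpha\beta-\gamma\delta q^{2m-2-i+j})
    \in\mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q].
  \]
\end{conjecture}

The unitriangular matrices \((\nu^Z_{i,j})\) and \((\sigma^Z_{i,j})\)
are inverses, so Cramer's rule gives
\(M^Z_{(1^{n-k},0^k)}=(-1)^{n-k}\nu^Z_{n,k}\). For
\(\lambda=(1^{n-k},0^k)\), the expression in the conjecture is therefore
the \emph{normalized numerator}
\begin{equation}\label{eq:nu-tilde}
  \widetilde{\nu}^Z_{n,k}=(-1)^{n-k}\nu^Z_{n,k}
  \prod_{r=0}^{n-k-1}(\alpha\beta-\gamma\delta q^{n+k-1+r}).
\end{equation}

\section{The lattice path formula for
  \texorpdfstring{\(\widetilde{\nu}^Z_{n,k}\)}{the numerators}}
\label{sec:formula}

We now recall the theorem of Cho, Kim, and Kim and put it in the form
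that we will prove.

\subsection{Main theorem}

The vertices of the directed graph \(\mathcal G_n\) are the integer
points \((r,s)\) with \(0\le r\le n\) and \(0\le s\le2r\). Whenever both
endpoints are vertices, there is a south edge \((r,s)\to(r,s-1)\) of
weight \(1\), and an east edge \((r,s)\to(r+1,s)\) of weight
\[
  w^Z_n(r,s)=
  \begin{cases}
    (\beta+\xi\delta q^{n-r+2t-1})
      \bigl((\alpha+\gamma q^{r-t})[r-t]_q+q^{r-t}\bigr)
      &\text{if }s=2t,\\
    (\beta+\delta q^{n-r+2t})(\xi\alpha+\gamma q^{r-t-1})[r-t]_q
      &\text{if }s=2t+1.
  \end{cases}
\]
The weight of a path is the product of the weights of its edges. Let
\(G^Z_n(i,k)\) be the total weight of the paths from \(u_k=(k,2k)\) to
\(v_i=(i,0)\), and let
\[
  T^Z_{n,i}=\qbinom{n}{i}\prod_{r=0}^{n-i-1}
  \bigl(q^r+[r]_q(\beta+\delta q^r)\bigr)(\xi\alpha+\gamma q^{i+r}).
\]

\begin{theorem}[{\cite[Theorem~3.1]{CKK}}]\label{thm:ASEP}
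  If \(0\le k\le n\), then
  \begin{equation}\label{eq:ASEP}
    \widetilde{\nu}^Z_{n,k}=\sum_{i=k}^nT^Z_{n,i}\,G^Z_n(i,k).
  \end{equation}
  In particular, \(\widetilde{\nu}^Z_{n,k}\in
  \mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q]\), so
  Conjecture~\ref{conj:Rains} is true for one-column partitions.
\end{theorem}

An east edge starting at \((r,s)\) has \(r<n\) and \(0\le s\le2r\), so
no negative power of \(q\) occurs in its weight. Thus the positivity
follows from \eqref{eq:ASEP}.

\subsection{Passing to the parameters
  \texorpdfstring{\(a,b,c,d\)}{a, b, c, d}}\label{sec:reformulation}

Put \(\rho=(1-q)/(\alpha\beta)\). By \eqref{eq:parameters},
\[
  (1+aq^r)(1+cq^r)=(1-q^r)(1-acq^r)+q^r(1+a)(1+c)
  =\frac{1-q}{\alpha}\bigl((\alpha+\gamma q^r)[r]_q+q^r\bigr),
\]
and the same holds with \(b,d,\beta,\delta\) in place of
\(a,c,\alpha,\gamma\). Together with \(ac=-\gamma/\alpha\) and
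\(bd=-\delta/\beta\), this gives
\begin{align}
  w_n(r,s)&:=\rho\,w^Z_n(r,s)=
  \begin{cases}
    (1-\xi bdq^{n-r+s-1})(1+aq^{r-t})(1+cq^{r-t})&\text{if }s=2t,\\
    (1-bdq^{n-r+s-1})(\xi-acq^{r-t-1})(1-q^{r-t})&\text{if }s=2t+1,
  \end{cases}\label{eq:w}\\
  T_{n,i}&:=\rho^{n-i}\,T^Z_{n,i}
  =\xi^{n-i}\qbinom{n}{i}\qp{acq^i/\xi,-b,-d}{n-i},\label{eq:T}\\
  \hat\nu_{n,k}&:=\rho^{n-k}\,\widetilde{\nu}^Z_{n,k}
  =(q-1)^{n-k}\qp{abcdq^{n+k-1}}{n-k}\,\nu^Z_{n,k}.\label{eq:nu-hat}
\end{align}
From now on the east edges of \(\mathcal G_n\) carry the weights
\(w_n(r,s)\), and \(G_n(i,k)\) is the resulting total weight of the
paths from \(u_k\) to \(v_i\). Each such path has \(i-k\) east edges, so
\(G_n(i,k)=\rho^{i-k}G^Z_n(i,k)\). Multiplication by \(\rho^{n-k}\) thus
turns \eqref{eq:ASEP} into the following equivalent statement.

\begin{theorem}\label{thm:main}
  If \(0\le k\le n\), then
  \[
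    \hat\nu_{n,k}=\sum_{i=k}^nT_{n,i}\,G_n(i,k).
  \]
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

We treat all \(k\) at once, by viewing the Askey--Wilson polynomial as a
function of \(b\) and \(d\). We first state two relations that shift
these parameters. From them we deduce a connection formula with
coefficients \(T_{n,i}\), and then a formula for the path sums.
Substituting the second formula into the first gives the theorem.

\subsection{Proof of Theorem~\ref{thm:main}}

Let \(K=\mathbb Q(x,\xi,a,c,q)\) and \(y=(q-1)x\). Define
\begin{align*}
  F_n(b,d)&=(q-1)^n\qp{abcdq^{n-1}}{n}\,\PZ_n(x),\\
  C_{n,j}(z;b,d)&=(-\xi/z)^{n-j}\qbinom{n}{j}\qp{acq^j/\xi,bz,dz}{n-j},\\
  \varphi_j&=(y+g_0)\cdots(y+g_{j-1}),\qquad\text{where }
  g_r=(1+aq^r)(1+\xi a^{-1}q^{-r}).
\end{align*}
We set \(C_{n,j}=0\) if \(j<0\) or \(j>n\). At \(z=-1\) we recover
\(T_{n,j}=C_{n,j}(-1;b,d)\). The same product, taken at \(z=aq^j\),
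appears in the series that defines \(F_n\).

\begin{lemma}\label{lem:expansion}
  For \(n\ge0\),
  \begin{equation}\label{eq:expansion}
    F_n(b,d)=\sum_{j=0}^n\qp{abcdq^{n-1}}{j}\,\varphi_j\,C_{n,j}(aq^j;b,d).
  \end{equation}
\end{lemma}

\begin{proof}
  In Definition~\ref{def:PZ} we have
  \(\zeta+\zeta^{-1}=-(y+1+\xi)/\sqrt\xi\), whence
  \[
    (1-aq^r\zeta/\sqrt\xi)(1-aq^r\zeta^{-1}/\sqrt\xi)=(aq^r/\xi)(y+g_r).
  \]
  Definition~\ref{def:AW} therefore reads
  \[
    F_n(b,d)=(-\xi/a)^n\sum_{j=0}^n
    \frac{\qp{q^{-n},abcdq^{n-1}}{j}}{\qp{q}{j}}
    \qp{abq^j,acq^j/\xi,adq^j}{n-j}\,(a/\xi)^jq^{\binom{j+1}{2}}\varphi_j .
  \]
  Now use
  \(\qp{q^{-n}}{j}/\qp{q}{j}=(-1)^jq^{\binom j2-nj}\qbinom{n}{j}\).
\end{proof}

In particular \(F_0=1\) and \(F_n\in K[b,d]\), so we may substitute
freely for \(b\) and \(d\). Here are the two contiguous relations. Both
are checked term by term in Section~\ref{sec:lemmas}.

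\begin{lemma}\label{lem:odd}
  Let \(z_0,z_1,\ldots\) be nonzero elements of \(K\), let
  \(h_0,h_1,\ldots\in K[X]\), and put
  \[
    f_n(b,d)=\sum_{j=0}^nh_j(bdq^n)\,C_{n,j}(z_j;b,d).
  \]
  Then, for \(n\ge1\),
  \begin{equation}\label{eq:odd}
    f_n(bq,d)=f_n(b,dq)+(d-b)(\xi-acq^{n-1})(1-q^n)\,f_{n-1}(bq,dq).
  \end{equation}
\end{lemma}

By \eqref{eq:expansion}, this lemma applies to \(f_n=F_n\), with
\(z_j=aq^j\) and \(h_j(X)=\qp{acX/q}{j}\,\varphi_j\).

\begin{lemma}\label{lem:even}
  For \(n\ge1\),
  \begin{multline}\label{eq:even}
    F_n(-1,d)=(1+acdq^{n-1})\,y\,F_{n-1}(-q,dq)\\
    +(1+\xi d)(1+aq^{n-1})(1+cq^{n-1})\,F_{n-1}(-1,dq).
  \end{multline}
\end{lemma}

The first relation reduces a general \(b\) to \(b=-1\).

\begin{proposition}\label{prop:connection}
  For \(n\ge0\),
  \[
    F_n(b,d)=\sum_{i=0}^nT_{n,i}\,F_i(-1,-bdq^{n-i}).
  \]
\end{proposition}

\begin{proof}
  Let \(D_n(b,d)\in K[b,d]\) be the difference of the two sides, so that
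  \(D_0=0\). Lemma~\ref{lem:odd} applies to the right-hand side as well,
  with \(z_i=-1\) and \(h_i(X)=F_i(-1,-Xq^{-i})\). Hence the \(D_n\)
  satisfy \eqref{eq:odd}.

  Suppose that \(D_{n-1}=0\). Then \(D_n(bq,d)=D_n(b,dq)\), so a
  monomial \(b^id^j\) can occur in \(D_n\) only if \(q^i=q^j\). Thus
  \(D_n\) is a polynomial in the product \(bd\), and it suffices to show
  that it vanishes at \(b=-1\). It does, because \(T_{n,n}=1\) and, by
  \eqref{eq:T}, every other \(T_{n,i}\) has the factor \(1+b\).
\end{proof}

Next we find the polynomials \(F_i(-1,-bdq^{n-i})\) in the graph. Fix
\(n\) and put
\[
  \kappa_k=\qp{abcdq^{n-1}}{k}\,y^k .
\]
For a vertex \((r,s)\) of \(\mathcal G_n\), let \(H(r,s)\) be the total
weight of all paths from \(u_0,\dots,u_n\) to \((r,s)\), where a path
starting at \(u_k\) receives the extra factor \(\kappa_k\). In
particular,
\begin{equation}\label{eq:bottom}
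  H(i,0)=\sum_{k=0}^i\kappa_k\,G_n(i,k).
\end{equation}
Figure~\ref{fig:labels} illustrates the next proposition.

\begin{figure}
  \centering
  \begin{tikzpicture}[x=4.4cm,y=1.05cm,>=stealth,
      every node/.style={font=\small}]
    \node (p00) at (0,0) {\(1\)};
    \node (p10) at (1,0) {\(F_1(-1,-bdq)\)};
    \node (p11) at (1,1) {\(\kappa_1\)};
    \node (p12) at (1,2) {\(\kappa_1\)};
    \node (p20) at (2,0) {\(F_2(-1,-bd)\)};
    \node (p21) at (2,1) {\(\kappa_1F_1(-q,-bdq)\)};
    \node (p22) at (2,2) {\(\kappa_1F_1(-1,-bdq^2)\)};
    \node (p23) at (2,3) {\(\kappa_2\)};
    \node (p24) at (2,4) {\(\kappa_2\)};
    \draw[->] (p12) -- (p11);
    \draw[->] (p11) -- (p10);
    \draw[->] (p24) -- (p23);
    \draw[->] (p23) -- (p22);
    \draw[->] (p22) -- (p21);
    \draw[->] (p21) -- (p20);
    \draw[->] (p00) -- node[above,font=\scriptsize] {\(w_2(0,0)\)} (p10);
    \draw[->] (p10) -- node[above,font=\scriptsize] {\(w_2(1,0)\)} (p20);
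    \draw[->] (p11) -- node[above,font=\scriptsize] {\(w_2(1,1)\)} (p21);
    \draw[->] (p12) -- node[above,font=\scriptsize] {\(w_2(1,2)\)} (p22);
  \end{tikzpicture}
  \caption{The values \(H(r,s)\) at the vertices of \(\mathcal G_2\).}
  \label{fig:labels}
\end{figure}

\begin{proposition}\label{prop:vertices}
  At every vertex \((r,s)\) of \(\mathcal G_n\),
  \[
    H(r,s)=
    \begin{cases}
      \kappa_t\,F_{r-t}(-1,-bdq^{n-r+s})&\text{if }s=2t,\\
      \kappa_t\,F_{r-t}(-q,-bdq^{n-r+s})&\text{if }s=2t-1.
    \end{cases}
  \]
\end{proposition}

\begin{proof}
  We use induction on \(2r-s\). If \(s=2r\) or \(s=2r-1\), the only path
  counted is the one from \(u_r\) with no east edge, and both sides
  equal \(\kappa_r\). If \(s\le2r-2\), removing the last edge of each
  path gives
  \[
    H(r,s)=H(r,s+1)+w_n(r-1,s)\,H(r-1,s).
  \]
  Put \(m=r-t\ge1\) and \(e=-bdq^{n-r+s}\), and apply \eqref{eq:w} and
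  the induction hypothesis to the right-hand side.

  For \(s=2t-1\) we get
  \[
    H(r,s)=\kappa_tF_m(-1,eq)
    +(1+e)(\xi-acq^{m-1})(1-q^m)\,\kappa_tF_{m-1}(-q,eq).
  \]
  This is \(\kappa_tF_m(-q,e)\), by \eqref{eq:odd} with \((n,b,d)\)
  replaced by \((m,-1,e)\).

  For \(s=2t\) we get
  \[
    H(r,s)=\kappa_{t+1}F_{m-1}(-q,eq)
    +(1+\xi e)(1+aq^{m-1})(1+cq^{m-1})\,\kappa_tF_{m-1}(-1,eq).
  \]
  Since \(\kappa_{t+1}=(1+aceq^{m-1})\,y\,\kappa_t\), this is
  \(\kappa_tF_m(-1,e)\), by \eqref{eq:even} with \((n,d)\) replaced by
  \((m,e)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Using in turn \eqref{eq:nu-hat}, the two propositions, and
  \eqref{eq:bottom}, we find
  \[
    \sum_{k=0}^n\kappa_k\,\hat\nu_{n,k}
    =F_n(b,d)
    =\sum_{i=0}^nT_{n,i}\,H(i,0)
    =\sum_{k=0}^n\kappa_k\sum_{i=k}^nT_{n,i}\,G_n(i,k).
  \]
  Here \(\kappa_k\) is \(x^k\) times a nonzero factor free of \(x\), so
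  the theorem follows by comparing coefficients.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:odd} and~\ref{lem:even}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
  In all three terms of \eqref{eq:odd}, the argument of \(h_j\) is
  \(bdq^{n+1}\). It is therefore enough to show that, for
  \(0\le j\le n\),
  \[
    C_{n,j}(z;bq,d)-C_{n,j}(z;b,dq)
    =(d-b)(\xi-acq^{n-1})(1-q^n)\,C_{n-1,j}(z;bq,dq).
  \]
  Both sides vanish when \(j=n\). When \(m=n-j\ge1\), we have
  \begin{align*}
    \qp{bqz,dz}{m}-\qp{bz,dqz}{m}
    &=\bigl((1-bzq^m)(1-dz)-(1-bz)(1-dzq^m)\bigr)\qp{bqz,dqz}{m-1}\\
    &=z(b-d)(1-q^m)\qp{bqz,dqz}{m-1}.
  \end{align*}
  Multiply by \((-\xi/z)^m\qbinom{n}{j}\qp{acq^j/\xi}{m}\) and use
  \((1-q^m)\qbinom{n}{j}=(1-q^n)\qbinom{n-1}{j}\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:even}]
  Expand the three polynomials in \eqref{eq:even} by
  \eqref{eq:expansion}, and replace \(y\varphi_j\) by
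  \(\varphi_{j+1}-g_j\varphi_j\). Fix \(0\le j\le n\) and put
  \(z=aq^j\). The coefficient of \(\qp{-acdq^{n-1}}{j}\,\varphi_j\) is
  \(L=C_{n,j}(z;-1,d)\) on the left and \(R_1-R_2+R_3\) on the right,
  where
  \begin{align*}
    R_1&=C_{n-1,j-1}(z/q;-q,dq),\\
    R_2&=(1+cdzq^{n-1})(1+\xi/z)\cdot(1+z)\,C_{n-1,j}(z;-q,dq),\\
    R_3&=(1+\xi d)(1+cq^{n-1})\cdot(1+aq^{n-1})\,C_{n-1,j}(z;-1,dq).
  \end{align*}
  The expressions after the dots in \(R_2\) and \(R_3\) are equal.
  Indeed, both vanish for \(j=n\), while for \(j<n\) we have
  \((1+z)\qp{-qz}{n-1-j}=(1+aq^{n-1})\qp{-z}{n-1-j}\). Subtracting the
  factors before the dots gives
  \[
    R_3-R_2=(cq^{n-1}-\xi/z)(1-dz)\cdot(1+z)\,C_{n-1,j}(z;-q,dq).
  \]
  Now \(L\), \(R_1\), and \(R_3-R_2\) are products, and cancelling
  common factors leaves
  \[
    \frac{R_1}{L}
    =\frac{(q^{n-j}-q^n)(\xi-acq^{j-1})}{(1-q^n)(\xi-acq^{n-1})},
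    \qquad
    \frac{R_3-R_2}{L}
    =\frac{(1-q^{n-j})(\xi-acq^{n+j-1})}{(1-q^n)(\xi-acq^{n-1})}.
  \]
  These formulas include the cases \(j=0\) and \(j=n\), where one
  fraction is \(0\) and the other is \(1\). The two numerators add up to
  \(\xi(1-q^n)-ac(q^{n-1}-q^{2n-1})\), which is the common denominator.
  Hence \(L=R_1-R_2+R_3\).
\end{proof}

\end{document}
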